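\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title[A direct proof of boundary estimates with variable exponent]
{A direct proof of boundary estimates in H\"older spaces with variable exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Vita's $C^{0,\alpha(\cdot)}$ and
$C^{1,\alpha(\cdot)}$ boundary estimates for elliptic equations in divergence
form with lower order terms. A single comparison lemma and a single iteration
cover both estimates, Dirichlet and Neumann data, and points at any distance
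from the boundary. The argument works directly on weak solutions, and the only
regularity theory it uses is that of harmonic functions. It also shows that the
Lebesgue exponents need not be continuous, and that the $L^2$ norm of the
solution can replace its $L^\infty$ norm in the estimates.
\end{abstract}

\maketitle

\section{Introduction}
Let $n\geq2$, write $x=(x',x_n)\in\R^{n-1}\times\R$, and set
$B_r^+=B_r\cap\{x_n>0\}$, $B_r'=B_r\cap\{x_n=0\}$ and $\nu=-e_n$. This paper
concerns the boundary value problem
\begin{equation}\label{eq}
\begin{cases}
-\mathrm{div}(A\nabla u)=f+\mathrm{div}F+Vu+b\cdot\nabla u &\text{in }B_r^+,\\
u=g\quad\text{or}\quad A\nabla u\cdot\nu=h &\text{on }B_r',
\end{cases}
\end{equation}
where $A(x)$ is a symmetric matrix with eigenvalues in a fixed interval
$[\lambda,\Lambda]\subset(0,+\infty)$. The question is how regular $u$ is, up to
$B_r'$, when the integrability and the smoothness of the data change from point
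to point.

Elliptic estimates in H\"older spaces with variable exponent were developed by
Bies and G\'orka \cite{BG1,BG2}. For \eqref{eq}, H\"older and gradient estimates
up to the boundary are due to Vita \cite{Vita}, whose proof is the only one we
know. It regularizes the problem, obtains uniform bounds from two blow-up
arguments and a Liouville theorem, and returns to weak solutions through an
approximation scheme. Along the way it relies on Moser iteration and on the
boundary Schauder theory with constant exponent.

We prove the same estimates without any of these steps. Our tools are the
Lax--Milgram theorem, basic facts on $H^1$ (the Poincar\'e, Sobolev and trace
inequalities, and truncations) and the interior derivative estimates for
harmonic functions. The underlying ideas are classical. Comparison with frozen
coefficients and approximation by polynomials in $L^2$ are due to Campanato
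\cite{Cam1,Cam2}. Iteration at a single point is Caffarelli's method \cite{Caf};
see \cite{LZ} for a boundary version. Testing with truncations goes back to
Stampacchia \cite{Sta}. Guan, Wang and Zhou \cite{GWZ} recently used truncations
at the extreme boundary values to obtain pointwise $C^{0,\alpha}$ estimates for
the Dirichlet problem with constant $\alpha$ and no lower order terms. The
freezing of a $\log$-H\"older exponent is standard \cite[Section 4.1]{DHHR}, and
the limit problems in \cite{Vita} are also treated by reflection. Our
contribution is to arrange these ideas so that all cases follow from one lemma.

\subsection{Variable exponent spaces}
Let $\mathcal P(E)$ be the set of bounded measurable functions
$t:E\to[1,+\infty)$, and write $\underline t=\inf_Et$, $\overline t=\sup_Et$.
The norm of $L^{t(\cdot)}(E)$ is
\[
\|G\|_{L^{t(\cdot)}(E)}=\inf\Big\{\mu>0:\int_E|G(y)/\mu|^{t(y)}\,\mathrm dy\leq1\Big\}.
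\]
If this norm is at most $1$, then $\int_E|G|^{t(y)}\leq1$ by monotone
convergence. Since $\tau^{\underline t}\leq1+\tau^{t(y)}$ for $\tau\geq0$, we
also have $\|G\|_{L^{\underline t}(E)}\leq(1+|E|)\|G\|_{L^{t(\cdot)}(E)}$.

We write $\alpha\in\mathcal A^{\log}(B_r^+)$ if
$0<\underline\alpha\leq\overline\alpha<1$ and, for some $c_\alpha$ and all
$x\neq y$,
\begin{equation}\label{log}
|\alpha(x)-\alpha(y)|\leq\frac{c_\alpha}{\log(e+1/|x-y|)}.
\end{equation}
Such an $\alpha$ extends to $\overline{B_r^+}$, where \eqref{log} still holds.
For $k\in\{0,1\}$, and $E$ a half ball or its flat face, $C^{k,\alpha(\cdot)}(E)$
is the space of $u\in C^k(E)$ for which
\[
\|u\|_{C^{k,\alpha(\cdot)}(E)}=\sum_{i=0}^k\|D^iu\|_{L^\infty(E)}
+\sup_{\substack{x,y\in E\\0<|x-y|\leq1}}
\frac{|D^ku(x)-D^ku(y)|}{|x-y|^{\alpha(x)}}<+\infty.
\]

\subsection{Structure of the paper and main results}
A weak solution of \eqref{eq} is a function $u\in H^1(B_r^+)$ such that
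\begin{equation}\label{weak}
\int_{B_r^+}\big(A\nabla u\cdot\nabla\phi-(b\cdot\nabla u+Vu)\phi\big)
=\int_{B_r^+}(f\phi-F\cdot\nabla\phi)+\int_{B_r'}h\phi .
\end{equation}
In the Neumann case $\phi$ ranges over $C_c^\infty(B_r^+\cup B_r')$. In the
Dirichlet case $\phi$ ranges over $C_c^\infty(B_r^+)$, the last integral is
absent, and $u$ has trace $g$ on $B_r'$. This is the definition in \cite{Vita},
up to the sign convention for $F$.

The plan is as follows. On a small ball centered at $x$, the data rescale as if
the exponent were the constant $\alpha(x)$. In Section \ref{sec2} we prove this,
and we show that a solution with small data is close to a polynomial on a
smaller ball. In Section \ref{sec3} we iterate at each point $x$, requiring the
polynomials to satisfy the frozen boundary condition as long as the ball meets
the boundary. This gives the following two theorems.

\begin{Theorem}\label{teo1}
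Let $r>0$, $p,q,m_1,m_2\in\mathcal P(B_r^+)$ and $s\in\mathcal P(B_r')$, with
$\underline p,\underline m_1>n/2$, $\underline q,\underline m_2>n$ and
$\underline s>n-1$. Suppose that $\alpha\in\mathcal A^{\log}(B_r^+)$ satisfies
\begin{equation}\label{alpha1}
\alpha\leq\min\Big\{2-\frac np,\,2-\frac n{m_1},\,1-\frac nq\Big\}
\ \text{ in }B_r^+,\qquad
\alpha\leq1-\frac{n-1}s\ \text{ on }B_r',
\end{equation}
and that $A\in C(B_r^+\cup B_r')$, $V\in L^{m_1(\cdot)}(B_r^+)$,
$b\in L^{m_2(\cdot)}(B_r^+)$. Then every weak solution of \eqref{eq} satisfies
\[
\|u\|_{C^{0,\alpha(\cdot)}(B_{r/2}^+)}\leq C\big(\|u\|_{L^2(B_r^+)}
+\|f\|_{L^{p(\cdot)}(B_r^+)}+\|F\|_{L^{q(\cdot)}(B_r^+)}+\beta_0\big),
\]
where $\beta_0=\|g\|_{C^{0,\alpha(\cdot)}(B_r')}$ in the Dirichlet case and
$\beta_0=\|h\|_{L^{s(\cdot)}(B_r')}$ in the Neumann case.
\end{Theorem}

\begin{Theorem}\label{teo2}
Let $r>0$ and $p,m_1,m_2\in\mathcal P(B_r^+)$, with
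$\underline p,\underline m_1,\underline m_2>n$. Suppose that
$\alpha\in\mathcal A^{\log}(B_r^+)$ satisfies
\begin{equation}\label{alpha2}
\alpha\leq\min\Big\{1-\frac np,\,1-\frac n{m_1},\,1-\frac n{m_2}\Big\}
\ \text{ in }B_r^+,
\end{equation}
and that $A\in C^{0,\alpha(\cdot)}(B_r^+)$, $V\in L^{m_1(\cdot)}(B_r^+)$,
$b\in L^{m_2(\cdot)}(B_r^+)$. Then every weak solution of \eqref{eq} satisfies
\[
\|u\|_{C^{1,\alpha(\cdot)}(B_{r/2}^+)}\leq C\big(\|u\|_{L^2(B_r^+)}
+\|f\|_{L^{p(\cdot)}(B_r^+)}+\|F\|_{C^{0,\alpha(\cdot)}(B_r^+)}+\beta_1\big),
\]
where $\beta_1=\|g\|_{C^{1,\alpha(\cdot)}(B_r')}$ in the Dirichlet case and
$\beta_1=\|h\|_{C^{0,\alpha(\cdot)}(B_r')}$ in the Neumann case.
\end{Theorem}

The constant $C$ depends only on
$n,r,\lambda,\Lambda,\underline\alpha,\overline\alpha,c_\alpha$, the infima of
the Lebesgue exponents, $\|V\|_{L^{m_1(\cdot)}}$, $\|b\|_{L^{m_2(\cdot)}}$, and
the modulus of continuity of $A$ on $\overline{B_{3r/4}^+}$ (Theorem \ref{teo1})
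or $\|A\|_{C^{0,\alpha(\cdot)}}$ (Theorem \ref{teo2}).

\begin{remark}
These statements contain \cite[Theorems 1.1 and 1.2]{Vita}, where the Lebesgue
exponents are also assumed $\log$-H\"older continuous, $\|u\|_{L^\infty}$ stands
in place of $\|u\|_{L^2}$, and the dependence of $C$ on $A$ is left implicit.
The corollaries of \cite{Vita} on curved boundaries and higher derivatives are
deduced there from the two theorems, by flattening and differentiating. We do
not repeat those deductions.
\end{remark}

\section{Estimates at a single scale}\label{sec2}
For $x\in\R^n_+=\{y_n>0\}$ we set
\[
D_\rho(x)=B_\rho(x)\cap\{y_n>0\},\qquad
\Gamma_\rho(x)=B_\rho(x)\cap\{y_n=0\},\qquad \bar x=(x',0).
\]
If $\rho\leq x_n$, then $\Gamma_\rho(x)$ is empty. If $\rho>x_n$, then
$\bar x\in\Gamma_\rho(x)\subset B_\rho(\bar x)$.

\subsection{Freezing the exponent}
By \eqref{log}, for $x,y\in\overline{B_r^+}$ with $|x-y|\leq\rho\leq1$ we have
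$|\alpha(x)-\alpha(y)|\log(1/\rho)\leq c_\alpha$, and hence
\begin{equation}\label{freeze}
\rho^{\alpha(y)}\leq e^{c_\alpha}\rho^{\alpha(x)}.
\end{equation}
This is all we need from \eqref{log}.

\begin{Lemma}\label{data}
Let $x\in B_r^+$, $\rho\leq1$ and $B_\rho(x)\subset B_r$. Let $(E,\ell)$ be
either $(D_\rho(x),n)$ or $(\Gamma_\rho(x),n-1)$. If $t\in\mathcal P(E)$,
$\sigma\in\R$ and $\alpha\leq\sigma-\ell/t$ on $E$, then for
$1\leq t_0\leq\underline t$
\[
\|\rho^{\sigma-\alpha(x)}G(\rho\,\cdot)\|_{L^{t_0}(E/\rho)}
\leq C(n,c_\alpha)\|G\|_{L^{t(\cdot)}(E)}.
\]
\end{Lemma}

\begin{proof}
We may assume $\|G\|_{L^{t(\cdot)}(E)}=1$. Put
$\mu=e^{-c_\alpha}\rho^{\sigma-\alpha(x)}$. For $y\in E$, \eqref{freeze} gives
$\mu\leq\rho^{\sigma-\alpha(y)}\leq\rho^{\ell/t(y)}$, so
\[
|\mu G|^{t_0}\leq1+|\mu G|^{t(y)}\leq1+\rho^\ell|G|^{t(y)}.
\]
Integrating, we get $\rho^{-\ell}\int_E|\mu G|^{t_0}\leq2^n+1$.
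\end{proof}

\subsection{A comparison lemma}
In this subsection we work at unit scale. Fix any $x\in\R^n_+$, put $D=D_1(x)$
and $\Gamma=\Gamma_1(x)$, and let $\|\cdot\|_t$ be the norm of $L^t(D)$. Let $H$
be the space of $\phi\in H^1(D)$ with zero trace on $\Sigma$, where
$\Sigma=\partial D$ in the Dirichlet case and $\Sigma=\partial D\setminus\Gamma$
in the Neumann case. Extended by zero, these functions lie in $H^1(\R^n_+)$ and
vanish outside a unit ball. The Poincar\'e, Sobolev and trace inequalities of
the half space therefore give, for $\phi\in H$ and $1\leq t<+\infty$,
\begin{equation}\label{sob}
\begin{aligned}
\|\phi\|_t&\leq C\|\nabla\phi\|_2&&\text{if }\ \tfrac1t>\tfrac12-\tfrac1n,\\
\|\phi\|_{L^t(\Gamma)}&\leq C\|\nabla\phi\|_2&&\text{if }\ \tfrac1t>\tfrac{n-2}{2(n-1)},
\end{aligned}
\end{equation}
with $C=C(n,t)$ independent of $x$.

Let $A_0$ be a constant symmetric matrix with eigenvalues in
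$[\lambda,\Lambda]$. For coefficients $A,V,b$ on $D$, with $A$ symmetric, set
\[
\cL(w,\phi)=\int_D\big(A\nabla w\cdot\nabla\phi-(b\cdot\nabla w+Vw)\phi\big),
\qquad \cL_0(w,\phi)=\int_DA_0\nabla w\cdot\nabla\phi .
\]
A polynomial $Q$ of degree at most one satisfies the \emph{homogeneous boundary
condition} if $Q=0$ on $\{y_n=0\}$ in the Dirichlet case, and if
$A_0\nabla Q\cdot e_n=0$ in the Neumann case.

\begin{Lemma}\label{key}
Let $\underline m_1>n/2$ and $\underline m_2>n$. There are
$\varepsilon_0,\kappa\in(0,1/2)$ and $C_0\geq1$, depending only on
$n,\lambda,\Lambda,\underline m_1,\underline m_2$, with the following property.
Assume that
\begin{equation}\label{small}
\|A-A_0\|_\infty+\|V\|_{\underline m_1}+\|b\|_{\underline m_2}
\leq\varepsilon\leq\varepsilon_0,
\end{equation}
and that $w\in H^1(D)$ and $\delta>0$ satisfy
\begin{equation}\label{almost}
\begin{gathered}
|\cL(w,\phi)|\leq\delta\|\nabla\phi\|_2\quad\text{for all }\phi\in H,\\
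|w|\leq\delta\ \text{ on }\Gamma\ \text{ in the Dirichlet case}.
\end{gathered}
\end{equation}
Then for $k\in\{0,1\}$ and $0<\theta\leq\kappa$ there is a polynomial $Q$ of
degree at most $k$, satisfying the homogeneous boundary condition if
$\theta>x_n$, such that
\begin{align}
\|w-Q\|_{L^2(D_\theta(x))}&\leq C_0(\theta^{k+1+n/2}+\varepsilon)\|w\|_2+C_0\delta,\label{Q1}\\
|Q(x)|+|\nabla Q|&\leq C_0(\|w\|_2+\delta).\label{Q2}
\end{align}
\end{Lemma}

\begin{proof}
By H\"older's inequality and \eqref{sob}, used with
$\frac1t=\frac12-\frac1{2\underline m_1}$ for $V$ and with
$\frac1t=\frac12-\frac1{\underline m_2}$ for $b$,
\begin{equation}\label{pert}
|\cL(\phi,\psi)-\cL_0(\phi,\psi)|\leq C\varepsilon\|\nabla\phi\|_2\|\nabla\psi\|_2
\qquad\text{for }\phi,\psi\in H.
\end{equation}
We choose $\varepsilon_0$ so that
$\cL(\phi,\phi)\geq\frac\lambda2\|\nabla\phi\|_2^2$ on $H$. The Lax--Milgram
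theorem then applies to both $\cL$ and $\cL_0$.

\smallskip
\noindent{\bf Step 1: removing the data.}
Let $T(\tau)=\max\{-\delta,\min\{\tau,\delta\}\}$, and let $z\in T(w)+H$ solve
\[
\cL(z,\phi)=\cL(w,\phi)\qquad\text{for all }\phi\in H.
\]
Since $|z|\leq\delta$ on $\Sigma$, the function $S=z-T(z)$ belongs to $H$.
Almost everywhere we have $\nabla S=\nabla z$ where $S\neq0$, and $\nabla S=0$
where $S=0$. Hence, by \eqref{almost} and \eqref{sob},
\[
\tfrac\lambda2\|\nabla S\|_2^2\leq\cL(S,S)=\cL(z,S)+\int_DV\,T(z)\,S
\leq C\delta\|\nabla S\|_2 .
\]
As $|z|\leq|S|+\delta$, it follows that $\|z\|_2\leq C\delta$. Thus $U=w-z$
satisfies $\cL(U,\cdot)=0$ on $H$ and $\|U\|_2\leq CM$, where
$M=\|w\|_2+\delta$. In the Dirichlet case $z=T(w)=w$ on $\Gamma$, so $U$
vanishes there.

\smallskip
\noindent{\bf Step 2: freezing the coefficients.}
Take $\zeta\in C_c^\infty(B_1(x))$ with $\zeta=1$ on $B_{1/2}(x)$ and
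$|\nabla\zeta|\leq4$. Then $W=\zeta U$ and $\zeta W$ belong to $H$. Since
$\cL(U,\zeta W)=0$,
\begin{align*}
\tfrac\lambda2\|\nabla W\|_2^2\leq\cL(W,W)-\cL(U,\zeta W)
&=\int_D\big(U^2A\nabla\zeta\cdot\nabla\zeta-UW\,b\cdot\nabla\zeta\big)\\
&\leq CM^2+CM\|\nabla W\|_2,
\end{align*}
so $\|\nabla W\|_2\leq CM$. Let $v\in H$ solve $\cL_0(v,\phi)=\cL(W,\phi)$ for
all $\phi\in H$. Then $\cL_0(v-W,\phi)=\cL(W,\phi)-\cL_0(W,\phi)$, and taking
$\phi=v-W$ we obtain from \eqref{pert} and \eqref{sob}
\begin{equation}\label{close}
\|v-W\|_2\leq C\varepsilon M,\qquad\|v\|_2\leq CM.
\end{equation}
Moreover $W=U$ in $D_{1/2}(x)$, so
\begin{equation}\label{harm}
\cL_0(v,\phi)=0\qquad\text{for all }\phi\in H\text{ vanishing outside }B_{1/2}(x).
\end{equation}

\smallskip
\noindent{\bf Step 3: reflection and Taylor expansion.}
The linear map
\[
Ry=y-2y_n\frac{A_0e_n}{A_0e_n\cdot e_n}
\]
fixes $\{y_n=0\}$ pointwise, and satisfies $(Ry)_n=-y_n$, $R^2=I$ and
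$RA_0R^T=A_0$. Below, $\pm$ means $-$ in the Dirichlet case and $+$ in the
Neumann case. Extend $v$ by zero to $\R^n_+$, and then to a function in
$H^1(\R^n)$ by requiring $v\circ R=\pm v$.

If $y_n\leq0$, then $|y_n|\leq|y-x|$, and so
$|Ry-x|\leq(1+2\Lambda/\lambda)|y-x|$. Put $\kappa=\lambda/(4\lambda+8\Lambda)$.
For $\phi\in C_c^\infty(B_{2\kappa}(x))$, the restriction of
$\phi\pm\phi\circ R$ to $\R^n_+$ is then a test function for \eqref{harm}.
Changing variables by $R$ in the lower half space, we find
\[
\int_{\R^n}A_0\nabla v\cdot\nabla\phi=\cL_0(v,\phi\pm\phi\circ R)=0 .
\]
Thus $\mathrm{div}(A_0\nabla v)=0$ in $B_{2\kappa}(x)$, that is,
$v\circ A_0^{1/2}$ is harmonic in the corresponding ellipsoid. The interior
estimates for harmonic functions and \eqref{close} give
$\|v\|_{C^2(B_\kappa(x))}\leq CM$.

Let $Q$ be the Taylor polynomial of $v$ of degree $k$, centered at $\bar x$ if
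$\theta>x_n$ and at $x$ otherwise. In both cases the center lies in
$B_\theta(x)$. Hence \eqref{Q2} holds, and $|v-Q|\leq C\theta^{k+1}M$ in
$B_\theta(x)$. If $\theta>x_n$, the center is fixed by $R$, so
$Q\circ R=\pm Q$, which is the homogeneous boundary condition. Finally,
\[
w-Q=z+(W-v)+(v-Q)\qquad\text{in }D_\theta(x).
\]
The three terms are bounded in $L^2(D_\theta(x))$ by $C\delta$,
$C\varepsilon M$ and $C\theta^{k+1+n/2}M$, which proves \eqref{Q1}.
\end{proof}

\section{An iteration scheme and the regularity estimates}\label{sec3}
We prove the two theorems together, setting $k=0$ under the hypotheses of
Theorem \ref{teo1} and $k=1$ under those of Theorem \ref{teo2}. By linearity we
may assume that the sum of norms on the right hand side of the estimate is at
most $1$. Constants depend only on the quantities listed after Theorem
\ref{teo2}; in particular, they do not depend on the point $x$.

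\subsection{A pointwise estimate}
\begin{Proposition}\label{point}
There are $\rho_0\in(0,1]$ and $C$ such that, for every $x\in B_{r/2}^+$, some
polynomial $\Pi_x$ of degree at most $k$ satisfies
$|\Pi_x(x)|+|\nabla\Pi_x|\leq C$ and
\begin{equation}\label{pointest}
\|u-\Pi_x\|_{L^2(D_\rho(x))}\leq C\rho^{k+\alpha(x)+n/2}
\qquad\text{for }0<\rho\leq\rho_0.
\end{equation}
\end{Proposition}

\begin{proof}
With the constants of Lemma \ref{key}, choose first $\theta\leq\kappa$ and then
$\varepsilon\leq\varepsilon_0$ so that
\begin{equation}\label{choice}
C_0\theta^{1-\overline\alpha}\leq\tfrac14,\qquad
C_0\varepsilon\theta^{-2-n/2}\leq\tfrac14 .
\end{equation}
Next choose $\rho_0\leq\min\{1,r/4\}$ so that, for all $x\in B_{r/2}^+$ and
$\rho\leq\rho_0$,
\begin{equation}\label{rho0}
\|A-A(x)\|_{L^\infty(D_\rho(x))}
+\rho^{2-n/\underline m_1}\|V\|_{L^{\underline m_1}(B_r^+)}
+\rho^{1-n/\underline m_2}\|b\|_{L^{\underline m_2}(B_r^+)}\leq\varepsilon .
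\end{equation}

Fix $x\in B_{r/2}^+$, and put $a=\alpha(x)$ and $A_0=A(x)$. In the Dirichlet
case, let $P_0$ be the Taylor polynomial of $g$ of degree $k$ at $\bar x$,
regarded as independent of $y_n$. In the Neumann case, let $P_0=0$ if $k=0$, and
\[
P_0(y)=-\frac{h(\bar x)+F(x)\cdot e_n}{A_0e_n\cdot e_n}\,y_n\qquad\text{if }k=1.
\]
We call a polynomial $P$ of degree at most $k$ \emph{admissible at scale $\rho$}
if either $\rho\leq x_n$, or $P-P_0$ satisfies the homogeneous boundary
condition. We also write $N(P)=1+|P(x)|+|\nabla P|$.

\smallskip
\noindent{\bf Step 1: the rescaled problem.}
Let $P$ be admissible at scale $\rho\leq\rho_0$. We claim that
\[
w(y)=\rho^{-k-a}(u-P)(\rho y),\qquad y\in D=D_1(x/\rho),
\]
satisfies the hypotheses of Lemma \ref{key}, with center $x/\rho$, coefficients
$A(\rho\,\cdot)$, $\rho^2V(\rho\,\cdot)$, $\rho\,b(\rho\,\cdot)$, and
$\delta=C_1N(P)$ for a suitable constant $C_1$.

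Condition \eqref{small} is \eqref{rho0}. To check \eqref{almost}, let $\xi=0$ if
$k=0$, and $\xi=F(x)+A_0\nabla P$ if $k=1$. For $\phi\in H$ we have
$\int_D\xi\cdot\nabla\phi+\int_\Gamma\xi_n\phi=0$ by the divergence theorem. By
density, $\phi(\cdot/\rho)$ can be used in \eqref{weak}, and we obtain
\begin{equation}\label{resc}
\begin{aligned}
\cL(w,\phi)={}&\int_D\rho^{2-k-a}\,(f+VP+b\cdot\nabla P)(\rho y)\,\phi\\
&-\int_D\rho^{1-k-a}\,(F+A\nabla P-\xi)(\rho y)\cdot\nabla\phi
+\int_\Gamma\rho^{1-k-a}\,(h+\xi_n)(\rho y)\,\phi .
\end{aligned}
\end{equation}
The last integral occurs only in the Neumann case with $\rho>x_n$. We bound the
factors multiplying $\phi$ and $\nabla\phi$.

In the first integral, $|P|\leq N(P)$ on $D_\rho(x)$, and $\nabla P=0$ if $k=0$.
By \eqref{alpha1} or \eqref{alpha2}, Lemma \ref{data} with $\sigma=2-k$ applies
to $f$, to $V$ and, if $k=1$, to $b$. So each of the three summands has norm at
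most $CN(P)$ in $L^t(D)$, where $t>n/2$ is $\underline p$, $\underline m_1$ or
$\underline m_2$.

If $k=0$, Lemma \ref{data} with $\sigma=1$ bounds the other two factors by $C$,
in $L^2(D)$ and in $L^{\underline s}(\Gamma)$ respectively. If $k=1$, they are
bounded pointwise by $CN(P)$. Indeed, in $D_\rho(x)$,
\[
|F+A\nabla P-\xi|=|F-F(x)+(A-A_0)\nabla P|\leq CN(P)\rho^a .
\]
When the boundary integral occurs, admissibility gives $\xi_n=-h(\bar x)$, so
$|h+\xi_n|\leq\rho^{\alpha(\bar x)}\leq C\rho^a$ on $\Gamma_\rho(x)$ by
\eqref{freeze}.

The exponents conjugate to $t>n/2$ and to $\underline s>n-1$ are allowed in the
first and second line of \eqref{sob}, respectively. Hence \eqref{resc} and
H\"older's inequality give $|\cL(w,\phi)|\leq CN(P)\|\nabla\phi\|_2$. In the
Dirichlet case with $\rho>x_n$, admissibility, Taylor's formula and
\eqref{freeze} give
\[
|u-P|=|g-P_0|\leq C\rho^{k+\alpha(\bar x)}\leq C\rho^{k+a}
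\qquad\text{on }\Gamma_\rho(x),
\]
that is, $|w|\leq C$ on $\Gamma$. This proves the claim.

\smallskip
\noindent{\bf Step 2: the iteration.}
Let $\rho_j=\theta^j\rho_0$. Starting from $P_0$, we construct polynomials $P_j$
admissible at scale $\rho_j$. Given $P_j$, let $w_j$ be the function of Step 1
with $P=P_j$ and $\rho=\rho_j$. Let $Q_j$ be the polynomial given by Lemma
\ref{key}, and put
\[
P_{j+1}(y)=P_j(y)+\rho_j^{k+a}Q_j(y/\rho_j).
\]
If $\rho_{j+1}>x_n$, then $\rho_j>x_n$ and $\theta>x_n/\rho_j$, so both
$P_j-P_0$ and $Q_j$ satisfy the homogeneous boundary condition. Thus $P_{j+1}$
is admissible at scale $\rho_{j+1}$.

Set $N_j=N(P_j)$ and
\[
M_j=\|w_j\|_2=\rho_j^{-k-a-n/2}\|u-P_j\|_{L^2(D_{\rho_j}(x))}.
\]
By \eqref{Q1} and \eqref{choice}, there is a constant $C_2\geq1$ such that
\begin{equation}\label{M}
M_{j+1}=\theta^{-k-a-n/2}\|w_j-Q_j\|_{L^2(D_\theta(x/\rho_j))}
\leq\tfrac12M_j+C_2N_j .
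\end{equation}
By \eqref{Q2},
\begin{equation}\label{incr}
|(P_{j+1}-P_j)(x)|+\rho_j|\nabla(P_{j+1}-P_j)|\leq C\rho_j^{k+a}(M_j+N_j).
\end{equation}
The gradients vanish when $k=0$, so in both cases
$N_{j+1}\leq N_j+C\rho_j^a(M_j+N_j)$. Together with \eqref{M}, this shows that
$K_j=\max\{M_j,2C_2N_j\}$ satisfies
\[
K_{j+1}\leq(1+C\theta^{j\underline\alpha})K_j .
\]
Since $K_0\leq C$ and $\prod_j(1+C\theta^{j\underline\alpha})<+\infty$, we
conclude that $M_j+N_j\leq C$ for all $j$.

Summing \eqref{incr}, we see that $P_j$ converges to a polynomial $\Pi_x$ with
$N(\Pi_x)\leq C$ and $|\Pi_x-P_j|\leq C\rho_j^{k+a}$ in $B_{\rho_j}(x)$. With
$M_j\leq C$, this gives \eqref{pointest} for $\rho=\rho_j$. After enlarging $C$,
it also gives \eqref{pointest} for $\rho_{j+1}<\rho<\rho_j$.
\end{proof}

\subsection{H\"older and gradient estimates}
It remains to compare the polynomials attached to two nearby points.

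\begin{proof}[Proof of Theorem \ref{teo1} and Theorem \ref{teo2}]
By \eqref{pointest}, $u(x)=\Pi_x(x)$ at every Lebesgue point of $u$ in
$B_{r/2}^+$. We take this as the value of $u$ at all points of $B_{r/2}^+$, so
that $|u|\leq C$ there.

Let $x,y\in B_{r/2}^+$ with $0<d=|x-y|\leq\rho_0/2$. Since
$D_d(x)\subset D_{2d}(y)$, \eqref{pointest} and \eqref{freeze} give
\[
\|\Pi_x-\Pi_y\|_{L^2(D_d(x))}\leq Cd^{k+n/2}\big(d^{\alpha(x)}+d^{\alpha(y)}\big)
\leq Cd^{k+\alpha(x)+n/2}.
\]
The set $D_d(x)$ contains $x+B_d^+$. By scaling and the equivalence of norms on
affine functions,
\begin{equation}\label{final}
|u(x)-\Pi_y(x)|+d\,|\nabla\Pi_x-\nabla\Pi_y|\leq Cd^{k+\alpha(x)}.
\end{equation}
If $k=0$, then $\Pi_y\equiv u(y)$, and \eqref{final} reads
$|u(x)-u(y)|\leq Cd^{\alpha(x)}$. If $k=1$, letting $x\to y$ in \eqref{final}
shows that $u$ is differentiable at $y$, with $\nabla u(y)=\nabla\Pi_y$. Hence
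$|\nabla u|\leq C$, and \eqref{final} gives
$|\nabla u(x)-\nabla u(y)|\leq Cd^{\alpha(x)}$. For $\rho_0/2<|x-y|\leq1$, the
same inequalities follow from $|D^ku|\leq C$. Therefore
$\|u\|_{C^{k,\alpha(\cdot)}(B_{r/2}^+)}\leq C$.
\end{proof}

\end{document}
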